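\documentclass{article}

\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Sharp time-frequency localization of periodic wavelet frames and bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parseval periodic wavelet frames are constructed for which the Breitenberger uncertainty constants of both the scaling functions and the wavelets tend to the optimal value $1/2$. For wavelets with zero frequency center the optimal value is $3/2$, as Lebedeva and Prestin conjectured. Riesz bases attain the second value and approach the first without attaining it. Orthonormal bases stay away from both.
\end{abstract}

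\section{Introduction}

Periodic wavelets can be obtained by periodizing wavelets on the line \cite{Dau}. They can also be built directly, from a periodic multiresolution analysis (MRA) \cite{KLT,S} or from the unitary extension principle (UEP) of Goh and Teo \cite{GT}. The direct constructions allow a new generator at every level. We determine how far this freedom can improve time-frequency localization.

Localization on the circle is measured by the uncertainty constant (UC) of Breitenberger \cite{B}. It always exceeds $1/2$, and under periodization it converges to the Heisenberg UC \cite{PQRS}. On the line, a wavelet with zero frequency center has Heisenberg UC at least $3/2$ \cite{Bat,Balan}.

Periodic wavelets with uniformly bounded UCs appear in \cite{Se,GY}. Prestin and Quak \cite{PQ} found wavelets whose UC is close to $1/2$ at a fixed level. They asked whether wavelet spaces can have translation-invariant bases that are asymptotically optimal independently of the level (we follow the formulation in \cite{LP}). Lebedeva and Prestin \cite{LP} constructed Parseval frames with
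$$
\lim_{j\to\infty}UC(\varphi_j)=\frac12,\qquad \lim_{j\to\infty}UC(\psi_j)=\frac32 ;
$$
see \cite{KLP} for a multivariate version. They left the case of bases open, and conjectured that $3/2$ cannot be lowered if $(\psi_j',\psi_j)=0$. Lebedeva \cite{L} proved this bound for sequences with bounded frequency centers under five further hypotheses on decay and regularity. To our knowledge these are the best results so far.

Our main result is Theorem \ref{opt}. It gives UEP frames, depending on a parameter $a$, with
$$
\max\{UC(\varphi_j^a),\,UC(\psi_j^a)\}\le\frac12+C(a+j)^{-1/4}.
$$
So the limit $3/2$ is replaced by the optimal $1/2$, and the convergence in either parameter is uniform in the other. These wavelets are complex-valued. This is unavoidable, since Theorem \ref{conj} proves the conjecture of \cite{LP} for all periodic wavelet frames. Theorems \ref{bases} and \ref{gaps} treat bases. In particular, for the orthogonal wavelet spaces of a dyadic MRA, the question of Prestin and Quak has a positive answer in the limit $j\to\infty$ and a negative answer uniformly in $j$. The exact constants for orthonormal bases are not found here; see Section \ref{disc}.

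Several tools are borrowed. Linear interpolation of Fourier coefficients, followed by Battle's inequality, is used in \cite{L}. Changing the generator of a fixed wavelet space to improve localization goes back to \cite{AU,UAE}. At low levels we use the ``lazy'' splitting into even and odd shifts \cite{Sw}. Riesz bases were obtained as small perturbations of the Haar system in \cite{GZ,ABG}.

\section{Notations and auxiliary results}

We work in the space $L_2(0,1)$ of $1$-periodic functions, with $(f,g)=\int_0^1f\bar g$ and $\widehat f(k)=(f,\e^{2\pi\ii k\cdot})$. A system $(f_n)$ is a \emph{frame} with bounds $0<A\le B$ if $A\|f\|^2\le\sum|(f,f_n)|^2\le B\|f\|^2$ for all $f$. It is a \emph{Parseval frame} if $A=B=1$. It is a \emph{Riesz basis} with bounds $A,B$ if it is complete and $A\sum|\alpha_n|^2\le\|\sum\alpha_nf_n\|^2\le B\sum|\alpha_n|^2$. A Riesz basis is a frame with the same bounds.

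Write $f_{j,k}:=f_j(\cdot-2^{-j}k)$. \emph{Periodic wavelet frames and bases} are those of the form
$$
\Psi=\{\varphi_0,\ \psi_{j,k}:\ j\ge0,\ 0\le k<2^j\}.
$$
Put $w_j(k):=2^j|\widehat\psi_j(k)|^2$. Testing the frame inequality on exponentials gives
\begin{equation}\label{cald}
A\le|\widehat\varphi_0(k)|^2+\sum_{j\ge0}w_j(k)\le B,\qquad k\in\Z .
\end{equation}
A \emph{periodic MRA} is an increasing sequence of spaces $V_j={\rm span}\{\varphi_{j,k}:0\le k<2^j\}$ with dense union. Its \emph{wavelet spaces} are the orthogonal complements $W_j=V_{j+1}\ominus V_j$. A function $f$ lies in $V_j$ iff $\widehat f=\mu\widehat\varphi_j$ for a $2^j$-periodic sequence $\mu$.

\begin{teo}[\cite{GT}]\label{UEP}
Let $\varphi_j,\psi_j\in L_2(0,1)$ and $2^{j/2}\widehat\varphi_j(k)\to1$ for every $k$. Suppose that for every $j\ge0$ there are $2^{j+1}$-periodic sequences $\mu,\lambda$ such that $\widehat\varphi_j=\mu\widehat\varphi_{j+1}$, $\widehat\psi_j=\lambda\widehat\varphi_{j+1}$, and all the matrices
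$$
\frac1{\sqrt2}\begin{pmatrix}\mu_k&\mu_{k+2^j}\\ \lambda_k&\lambda_{k+2^j}\end{pmatrix}
$$
are unitary. Then $\Psi$ is a Parseval frame.
\end{teo}

\begin{df}[\cite{B}]
Let $f\ne0$, $f'\in L_2(0,1)$, and $c_k=\widehat f(k)/\|f\|$. Put
$$
m(f):=\sum_kk|c_k|^2,\quad \sigma(f)^2:=\sum_k(k-m(f))^2|c_k|^2,\quad \rho(f):=\Bigl|\sum_kc_k\bar c_{k+1}\Bigr|.
$$
The \emph{uncertainty constant} of $f$ is $UC(f):=\sigma(f)\sqrt{\rho(f)^{-2}-1}$. We set $UC(f)=\infty$ if $f=0$, $f'\notin L_2$, or $\rho(f)=0$.
\end{df}

This is the normalization of \cite{LP}, and $UC(f)>1/2$ for all $f$ \cite{B,PQ}. The UC does not change under shifts, modulations, or multiplication by constants. The number $m(f)$ is the \emph{frequency center}. It vanishes iff $(f',f)=0$, and in particular for real-valued $f$. Following \cite[Definition 3]{LP}, the UC of a sequence $(\psi_j)$ is $\limsup_jUC(\psi_j)$.

\begin{teo}[Heisenberg; Battle \cite{Bat}]\label{HB}
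Let $F',xF\in L_2(\R)$ and $\|F\|=1$. Then $\|xF\|\,\|F'\|\ge1/2$, with equality only for $F=C\e^{-\lambda x^2}$, $\lambda>0$. If $F(0)=0$, then $\|xF\|\,\|F'\|\ge3/2$, with equality only if $F=C_\pm x\e^{-\lambda x^2}$ for $\pm x>0$.
\end{teo}

The second statement, including the case of equality, follows by minimizing over $\lambda$ in the identity $\|F'-F/x+2\lambda xF\|^2=\|F'\|^2+4\lambda^2\|xF\|^2-6\lambda$.

We also need a simple case of the limit relation of \cite{PQRS}. Let $u\ne0$ be a real Schwartz function, and let $\Delta^2$ be the variance of the density $u^2/\|u\|^2$. Then
\begin{equation}\label{samp}
\widehat f_N(k)=u(k/N)\quad\Longrightarrow\quad \lim_{N\to\infty}UC(f_N)=UC_H(u):=\Delta\,\|u'\|/\|u\| .
\end{equation}
Indeed, Riemann sums give $\sigma(f_N)/N\to\Delta$ and $2N^2(1-\rho(f_N))\to\|u'\|^2/\|u\|^2$.

\section{Main results}

We begin with frames. Below, $C$ denotes constants whose value may change.

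\begin{teo}\label{opt}
For every integer $a\ge2$ there are trigonometric polynomials $\varphi_j^a,\psi_j^a$, $j\ge0$, which satisfy the conditions of Theorem \ref{UEP}, and so generate a Parseval frame, such that
\begin{equation}\label{rate}
\max\{UC(\varphi_j^a),\,UC(\psi_j^a)\}\le\frac12+C(a+j)^{-1/4}
\end{equation}
with an absolute constant $C$. In particular,
$$
\lim_{j\to\infty}\sup_{a\ge2}UC(\psi_j^a)=\lim_{a\to\infty}\sup_{j\ge0}UC(\psi_j^a)=\frac12 ,
$$
and the same holds for $\varphi_j^a$.
\end{teo}

We call a wavelet system \emph{centered} if there are $C$ and $\varepsilon_j\to0$ such that $|m(\psi_j)|\le C+\varepsilon_j\sigma(\psi_j)$ whenever $UC(\psi_j)<\infty$. This covers the case $(\psi_j',\psi_j)=0$ of \cite{LP} and the bounded centers of \cite{L}.

\begin{teo}\label{conj}
Every centered periodic wavelet frame satisfies $\limsup\limits_{j\to\infty}UC(\psi_j)\ge3/2$.
\end{teo}

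The next two theorems show what bases can and cannot achieve.

\begin{teo}\label{bases}
{\rm(i)} For every $\varepsilon>0$ there are a periodic MRA with generators $\varphi_j$ and functions $\psi_j\in V_{j+1}$ such that $\Psi$ is a Riesz basis and $UC(\varphi_j),\,UC(\psi_j)<1/2+\varepsilon$ for all $j\ge0$.

{\rm(ii)} There are a periodic MRA and functions $\varphi_j,\psi_j$ such that $(\varphi_{j,k})_k$ is a basis of $V_j$, $(\psi_{j,k})_k$ is a basis of $W_j$, and $\lim_jUC(\varphi_j)=\lim_jUC(\psi_j)=1/2$.

{\rm(iii)} Let $G(x)=\e^{-12(x-1/2)^2}$. The real-valued functions $\varphi_0=1$ and $\psi_j(x)=2^{j/2}\sum_{n\in\Z}G'(2^j(x+n))$ generate a Riesz basis with $\lim_jUC(\psi_j)=3/2$.
\end{teo}

\begin{teo}\label{gaps}
{\rm(i)} For every $R\ge1$ there is $\delta>0$ such that every periodic wavelet Riesz basis with $B/A\le R$ satisfies $\limsup_jUC(\psi_j)\ge1/2+\delta$.

{\rm(ii)} There is an absolute constant $\delta>0$ such that every centered orthonormal periodic wavelet basis satisfies $\limsup_jUC(\psi_j)\ge3/2+\delta$.

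{\rm(iii)} For every $j_0\ge0$ there is $\delta>0$ such that, for every periodic MRA and every choice of $\psi_j\in W_j$, we have $\sup_{j\ge j_0}UC(\psi_j)\ge1/2+\delta$.
\end{teo}

The proofs rest on four lemmas. The first two serve the construction of frames, and the other two give the lower bounds.

\begin{lem}\label{theta}
Let $\theta_j:\Z\to[0,1]$ increase pointwise to $1$. Suppose that for each $j\ge0$ either $\theta_{j+1}=2\theta_j$, or $\theta_{j+1}(k)=0$ for $|k|\ge2^{j-1}$. Then the functions defined by
$$
\widehat\varphi_j(k)=2^{-j/2}\sqrt{\theta_j(k)},\qquad
\widehat\psi_j(k)=2^{-j/2}\e^{2\pi\ii2^{-j-1}k}\sqrt{\theta_{j+1}(k)-\theta_j(k)}
$$
satisfy the conditions of Theorem \ref{UEP}.
\end{lem}

\noindent\textbf{Proof.}
There is a $2^{j+1}$-periodic sequence $\nu\ge0$ with $\nu_k^2+\nu_{k+2^j}^2=1$ and $\theta_j=\nu^2\theta_{j+1}$. In the first case take $\nu=1/\sqrt2$. In the second case the points of the support of $\theta_{j+1}$ are distinct modulo $2^j$, so $\nu$ can be prescribed freely there. Now put $\mu_k=\sqrt2\,\nu_k$ and $\lambda_k=\sqrt2\,\e^{2\pi\ii2^{-j-1}k}\nu_{k+2^j}$. \hfill$\Box$

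\medskip

For a finitely supported sequence $\theta\ge0$ put
$$
|\theta|:=\sum_k\theta(k),\qquad E(\theta):=|\theta|-\sum_k\sqrt{\theta(k)\theta(k+1)} .
$$
Let $UC[\theta]$ be the UC of the polynomial with coefficients $\sqrt{\theta(k)}$. For this polynomial $\rho=1-E(\theta)/|\theta|$. Let $b_n(k):=4^{-n}\binom{2n}{n+k}$ be the centered binomial distribution. It is supported on $|k|\le n$, has variance $n/2$, and satisfies $b_n*b_l=b_{n+l}$.

\begin{lem}\label{binom}
The functional $E$ is shift invariant, positively homogeneous, and subadditive. Moreover,
$$
E(b_n)\le\frac1{4n}+\frac3{8n^2},\qquad UC[b_n]\le\frac12+\frac Cn,\qquad n\ge1 .
$$
\end{lem}

\noindent\textbf{Proof.}
Subadditivity follows from $\sqrt{(x+y)(x'+y')}\ge\sqrt{xx'}+\sqrt{yy'}$. Put $N=2n+1$, $t_k=(2k+1)/N$, and $\beta(k)=2^{-N}\binom N{n+k+1}$. Then $b_n(k)=(1+t_k)\beta(k)$ and $b_n(k+1)=(1-t_k)\beta(k)$. Under $\beta$, the variable $2k+1$ is a sum of $N$ independent signs. Therefore
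$$
E(b_n)=\sum_k\beta(k)\Bigl(1-\sqrt{1-t_k^2}\Bigr)\le\sum_k\beta(k)\frac{t_k^2+t_k^4}2\le\frac1{2N}+\frac3{2N^2}.
$$
Finally, $UC[b_n]^2=\frac n2\bigl((1-E(b_n))^{-2}-1\bigr)\le\frac14+O(1/n)$. \hfill$\Box$

\medskip

Let $UC(f)<\infty$. Normalize and shift $f$ so that its coefficients satisfy $\sum|c_k|^2=1$ and $\sum c_k\bar c_{k+1}=\rho>0$. Put $x_k=(k-m)/\sigma$. The \emph{profile} of $f$ is the function $F$ that is linear on each $[x_k,x_{k+1}]$ and has $F(x_k)=\sqrt\sigma\,c_k$. We also use the probability measure $\nu_f=\sum|c_k|^2\delta_{x_k}$. Let $\gamma_s$ be the normal density with mean $0$ and variance $s^2$.

\begin{lem}\label{prof}
{\rm(a)} We have $|c_k|^2\le UC(f)/\sigma$ and $|c_k|^2\le2|c_0|^2+2|k|\,UC(f)^2/\sigma^2$.

{\rm(b)} Let $\sigma(f_n)\to\infty$ and $\limsup UC(f_n)\le u<\infty$. Then, along a subsequence, the profiles $F_n$ converge uniformly to a function $F$ with
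$$
\|F\|=1,\qquad\|xF\|\le1,\qquad\|F'\|\le u,
$$
and $\nu_{f_n}\to|F|^2\dd x$ weakly. If $T_n\to T>0$, then $\sum_l|F_n(x+lT_n)|^2\to\sum_l|F(x+lT)|^2$ uniformly on bounded sets.

{\rm(c)} If $UC(f_n)\to1/2$, then $\sigma(f_n)\to\infty$, and the limit in {\rm(b)} satisfies $|F|^2=\gamma_1$.
\end{lem}

\noindent\textbf{Proof.}
Since $2(1-\rho)\le\rho^{-2}-1$, integration over the intervals $[x_k,x_{k+1}]$ gives
\begin{gather*}
\|F'\|^2=\sigma^2\sum|c_{k+1}-c_k|^2=2\sigma^2(1-\rho)\le UC(f)^2,\\
\|F\|^2=\frac{2+\rho}3,\qquad\|xF\|^2\le1+\frac1{6\sigma^2}.
\end{gather*}
For the last bound, majorize $|F|^2$ by the linear interpolant of its values at the nodes. Now (a) follows from $\|F\|_\infty^2\le\|F\|\,\|F'\|$ and from $|c_k-c_0|^2\le|k|\sum_l|c_{l+1}-c_l|^2$.

In (b) we have $\rho(f_n)\to1$. The $F_n$ are bounded in $H^1(\R)$, and $\|F_n\|_{L_2(|x|>L)}=O(1/L)$ uniformly in $n$. So a subsequence converges uniformly, in $L_2$, and weakly in $H^1$. This gives the three relations for $F$. The measures converge because their integrals against compactly supported continuous functions are Riemann sums and the limit has mass $1$. For $y$ in an interval $I$ we have
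$$
|F_n(y)|^2\le|I|^{-1}\int_I|F_n|^2+2\int_I|F_nF_n'| .
$$
Hence the terms with $|l|>L$ contribute $O(1/L)$ to the periodized sums, which proves the last claim of (b).

For (c), integration by parts gives $\rho=\int_0^1|f|^2\cos2\pi x\dd x\le2\sigma\|f\sin2\pi x\|$. Also $1-\rho^2=\|f\sin2\pi x\|^2+\|(\cos2\pi x-\rho)f\|^2$. Therefore
$$
UC(f)^2\ge\frac14+\frac14\|(\cos2\pi x-\rho)f\|^2 .
$$
Suppose that $\sigma(f_n)$ is bounded along a subsequence. After modulations these $f_n$ are bounded in $H^1$. They then have an $L_2$-limit point $f$ with $\|f\|=1$ and $(\cos2\pi x-\rho)f=0$, which is impossible. So $\sigma(f_n)\to\infty$. The limit $F$ is extremal in Heisenberg's inequality and has $\|xF\|=1$, whence $|F|^2=\gamma_1$. \hfill$\Box$

\medskip

From now on $m_j=m(\psi_j)$ and $\sigma_j=\sigma(\psi_j)$.

\begin{lem}\label{levels}
For every $R\ge1$ there is $K$ with the following property. If $\Psi$ is a Riesz basis with $B/A\le R$ and $\limsup_jUC(\psi_j)<2$, then for infinitely many $j$
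\begin{equation}\label{good}
K^{-1}\le2^{-j}\sigma_j\le K,\qquad|m_j|\le K\sigma_j .
\end{equation}
\end{lem}

\noindent\textbf{Proof.}
We may take $B=1$ and $A=1/R$. Then $w_j\le1$ and $2^j/R\le\sum_kw_j(k)\le2^j$. Let $j$ be large. Chebyshev's inequality gives $3\cdot2^j/(4R)\le4\sigma_j+1$, so $\sigma_j\ge2^j/(8R)$. By Lemma \ref{prof}(a),
\begin{equation}\label{hold}
w_j(k)\le2w_j(0)+512R^2|k|2^{-j}.
\end{equation}

Put $M=4096R^3$ and $S_j=\sum_{|k|\le N}w_j(k)$, where $N$ is a large integer. By (\ref{cald}), $\sum_jS_j\ge(2N+1)/R-1$. The levels with $2^j<N/M$ contribute at most $2N/M$ to this sum. By (\ref{hold}) and the convergence of $\sum_jw_j(0)$, the levels with $2^j>MN$ contribute at most $(2N+1)\bigl(1/(4R)+o(1)\bigr)$. So the remaining levels contribute at least $N/R$. Hence there is $j$ with
$$
N/M\le2^j\le MN,\qquad S_j\ge\kappa N,\qquad\kappa:=\frac1{R(2\log_2M+1)}.
$$
For this $j$, Lemma \ref{prof}(a) gives $\kappa N\le(2N+1)2^{j+1}/\sigma_j$, so $\sigma_j\le6\cdot2^j/\kappa$. If $|m_j|>N$, then Chebyshev's inequality gives $\kappa N\le MN\sigma_j^2/(|m_j|-N)^2$. In either case $|m_j|\le N+\sigma_j\sqrt{M/\kappa}$, and $N\le M2^j\le8RM\sigma_j$. It remains to let $N\to\infty$. \hfill$\Box$

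\medskip

\noindent\textbf{Proof of Theorem \ref{opt}.}
The idea is to pass from one binomial distribution to the next by adding narrower shifted binomials, one at each level.

1. For $n\ge2$ put $l_n=\lfloor\sqrt n\rfloor$ and $r_n=n-l_n$. We omit the index $n$ when it is clear. Choose $d_n>0$ with $d_{n+1}/d_n=(2r+2)/(2r+1)$, and put $\Theta_n=d_nb_n$. Then
$$
\frac{\Theta_{n+1}(0)}{\Theta_n(0)}=\frac{(2r+2)(2n+1)}{(2r+1)(2n+2)}=1+\frac{2l}{(2r+1)(2n+2)}=1+O(n^{-3/2}).
$$
So the $d_n$ can be normalized to make $\Theta_n(0)\to1$. Since $b_n(k)/b_n(0)\to1$, we get $\Theta_n(k)\to1$ for every $k$. The identity
\begin{equation}\label{ratio}
b_r(k)=\frac{2r+2}{2r+1}\Bigl(1-\frac{k^2}{(r+1)^2}\Bigr)b_{r+1}(k)
\end{equation}
shows that $P_n(i):=d_{n+1}b_{r+1}(i)-d_nb_r(i)$ equals $d_{n+1}b_{r+1}(i)\,i^2/(r+1)^2$. Convolving with $b_l$, we obtain
\begin{equation}\label{split}
\Theta_{n+1}=\Theta_n+\sum_{1\le|i|\le r+1}P_n(i)\,b_l(\cdot-i),\qquad P_n(i)>0 .
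\end{equation}

2. Put $J=a+3$ and $\theta_j=2^{j-J}\Theta_a$ for $j\le J$. For $n=a,a+1,\dots$ in turn, pass from $\Theta_n$ to $\Theta_{n+1}$ by adding the terms of (\ref{split}) one at a time, in a fixed order. Each addition is one step $\theta_j\mapsto\theta_{j+1}$, and we say that this $j$ belongs to stage $n$. For such $j$,
\begin{equation}\label{stage}
j\ge n+3,\qquad a+j\le Cn^2 ,
\end{equation}
and $\theta_{j+1}$ is supported on $|k|\le n+1<2^{j-1}$. So Lemma \ref{theta} applies and defines $\varphi_j^a$ and $\psi_j^a$.

3. For $j<J$ both UCs equal $UC[b_a]\le1/2+C/a$, and (\ref{rate}) holds. Let $j$ belong to stage $n$. The increment $\theta_{j+1}-\theta_j$ is a multiple of a shift of $b_l$, so
$$
UC(\psi_j^a)=UC[b_l]\le\frac12+Cn^{-1/2}.
$$
Next, $\Theta_n\le\theta_j\le\Theta_{n+1}$ and $\sum_iP_n(i)=d_{n+1}-d_n=d_n/(2r+1)$. Hence
$$
\sigma(\varphi_j^a)^2\le\frac{\sum_kk^2\theta_j(k)}{|\theta_j|}\le\frac{d_{n+1}}{d_n}\cdot\frac{n+1}2=\frac n2+O(1),
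$$
and by Lemma \ref{binom}
$$
1-\rho(\varphi_j^a)=\frac{E(\theta_j)}{|\theta_j|}\le E(b_n)+\frac{E(b_l)}{2r+1}\le\frac1{4n}+O(n^{-3/2}).
$$
Thus $UC(\varphi_j^a)^2\le1/4+O(n^{-1/2})$. Small $n$ only affect the constant, since stage $n$ consists of finitely many sequences that do not depend on $a$ and have finite UC. Now (\ref{rate}) follows from (\ref{stage}). \hfill$\Box$

\medskip

\noindent\textbf{Proof of Theorem \ref{conj}.}
Suppose that $UC(\psi_j)\le u<3/2$ for all large $j$. We claim that there is an integer $L$ such that for all large $j$
\begin{equation}\label{claim}
\max_{k\in\Z}w_j(k)\le L\max_{|k|\le L}w_j(k).
\end{equation}
If not, there are $j_n\to\infty$ such that (\ref{claim}) fails for $j=j_n$ and $L=n$.

Assume first that $\sigma_{j_n}$ is bounded along a subsequence. Then so is $m_{j_n}$. By Chebyshev's inequality, a fixed interval $|k|\le L_0$ carries $3/4$ of the sum $\sum_kw_{j_n}(k)$. This gives (\ref{claim}) for all $L\ge4(2L_0+1)/3$, contrary to the choice of $j_n$.

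So $\sigma_{j_n}\to\infty$, and therefore $m_{j_n}/\sigma_{j_n}\to0$. Let $F_n$ be the profile of $\psi_{j_n}$. By Lemma \ref{prof}(a) and the failure of (\ref{claim}),
$$
|F_n(-m_{j_n}/\sigma_{j_n})|^2=\sigma_{j_n}|c_0|^2\le u/n .
$$
The limit $F$ of Lemma \ref{prof}(b) therefore has $F(0)=0$, $\|F\|=1$, and $\|xF\|\,\|F'\|\le u$. This contradicts Theorem \ref{HB} and proves the claim.

By (\ref{claim}) and the upper bound in (\ref{cald}), $\sum_j\max_kw_j(k)<\infty$. Each $w_j(k)$ tends to $0$ as $|k|\to\infty$. By dominated convergence, the middle term of (\ref{cald}) tends to $0$ as well. This contradicts the lower bound in (\ref{cald}). \hfill$\Box$

\begin{rem}\rm
The upper limit in Theorem \ref{conj} cannot be replaced by the lower limit. By (\ref{ratio}), $\tilde b_n=b_n/b_n(0)$ increases to $1$. Apply Lemma \ref{theta} to the list $(1-\frac1n)\tilde b_n$, $(1-\frac1{n+1})\tilde b_n$, $n=2,3,\dots$, preceded by a few doubling steps. All the wavelets are real-valued, and every second one has UC equal to $UC[b_n]\to1/2$.
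\end{rem}

\noindent\textbf{Proof of Theorem \ref{bases}.}
1. We recall the periodized Meyer wavelets \cite[Sections 5.2, 9.3]{Dau}. Let $v_0\ge0$ be smooth and even, equal to $1$ on $I_0=[-0.4,0.4]$, supported in $[-0.6,0.6]$, and such that $\sum_lv_0(\xi+l)^2=1$. Put $v_1(\xi)=(v_0(\xi-1)+v_0(\xi+1))v_0(\xi/2)$. Then $\sum_lv_1(\xi+l)^2=1$, and $v_1=1$ on $I_1=[0.6,0.8]$. Consider
\begin{equation}\label{meyer}
\widehat\varphi_j(k)=2^{-j/2}u_0(2^{-j}k),\qquad\widehat\psi_j(k)=2^{-j/2}\e^{-\pi\ii2^{-j}k}u_1(2^{-j}k).
\end{equation}
For $u_i=v_i$, the shifts of these functions are orthonormal bases of the spaces $V_j$ and $W_j$ of a periodic MRA.

Smooth cut-offs of a Gaussian have $UC_H$ arbitrarily close to $1/2$, and $UC_H$ is invariant under affine changes of the variable. So there are smooth $g_i\ge0$ supported in $I_i$, and then a small $\eta>0$, such that $u_i:=g_i+\eta v_i$ satisfies $UC_H(u_i)<1/2+\varepsilon$ for $i=0,1$. Since $v_i$ vanishes on $I_i+l$ for integers $l\ne0$,
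$$
u_i(\xi)=\Bigl(\eta+\sum_lg_i(\xi+l)\Bigr)v_i(\xi).
$$
The factor is $1$-periodic and lies between two positive constants. Hence, with these $u_i$, the shifts of (\ref{meyer}) are Riesz bases of the same $V_j$ and $W_j$, with bounds independent of $j$. By (\ref{samp}), both UCs are less than $1/2+\varepsilon$ for all $j\ge J$, with some $J=J(\varepsilon)$.

For (ii), choose a strictly increasing sequence $J_n\ge J(1/n)$. Use the functions built for $\varepsilon=1/n$ at the levels $J_n\le j<J_{n+1}$, and the Meyer functions below $J_1$.

For (i), keep the levels $j\ge J$. For $j<J$ redefine $\varphi_j:=\varphi_J$ and $\psi_j:=\varphi_J(\cdot-2^{-j-1})$. The new spaces $V_j$ are nested, and $\psi_j\in V_{j+1}$. The elements of $\Psi$ below level $J$ are exactly the $2^J$ shifts $\varphi_{J,k}$. So $\Psi$ is a Riesz basis with the required UCs.

2. We turn to (iii). Up to a constant and a shift, $\psi_j$ has the coefficients $u(2^{-j}k)$ with $u(\xi)=\xi\e^{-\pi^2\xi^2/12}$. So $UC(\psi_j)\to3/2$ by (\ref{samp}).

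To prove the basis property we compare with the Haar function $h=\chi_{[0,1/2)}-\chi_{[1/2,1)}$. Let $\Lambda(x)=\int_{-\infty}^xh$, and put
$$
c=0.47,\qquad D=\Lambda-cG,\qquad d=D'=h-cG' .
$$
For a $2^j$-periodic sequence $\alpha$, with $\|\alpha\|$ the $\ell_2$-norm over a period, put
$$
S_j^u\alpha:=2^{j/2}\sum_{k\in\Z}\alpha_ku(2^j\cdot-k).
$$
It suffices to show that for finite sums
\begin{equation}\label{PW}
\Bigl\|\sum_jS_j^d\alpha^{(j)}\Bigr\|^2\le0.97\sum_j\|\alpha^{(j)}\|^2 .
\end{equation}
Indeed, the operator that fixes $1$ and sends the Haar functions to the $c\psi_{j,k}$ is then at distance less than $1$ from the identity, and so it is invertible.

Put $\langle u,v\rangle_t=\int_\R u(x)v(x-t)\dd x$ and $[u]^2=\sum_{n\in\Z}|\langle u,u\rangle_n|$. Expanding the square gives $\|S_j^u\alpha\|\le[u]\,\|\alpha\|$. Let $i=j+n$ with $n\ge1$, and let $\beta$ be $2^i$-periodic. Different Haar levels are orthogonal, so
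\begin{equation}\label{two}
(S_j^d\alpha,S_i^d\beta)=-c\,(S_j^{G'}\alpha,S_i^d\beta)-c\,(S_j^h\alpha,S_i^{G'}\beta).
\end{equation}
Integration by parts bounds the first inner product on the right by $2^{-n}[G''][D]\,\|\alpha\|\|\beta\|$.

For the second one put $\varepsilon_r=\e^{-12(r+1/2)^2}$. The primitive $2^{-i}S_i^G\beta$ of $S_i^{G'}\beta$ takes the value $2^{-i/2}z_p$ at the point $2^{-i}p$, where $z_p=\sum_{r\ge0}\varepsilon_r(\beta_{p+r}+\beta_{p-1-r})$. Hence
$$
(S_j^h\alpha,S_i^{G'}\beta)=2^{-n/2}\sum_{k=0}^{2^j-1}\alpha_k\bigl(2\bar z_{(2k+1)2^{n-1}}-\bar z_{k2^n}-\bar z_{(k+1)2^n}\bigr).
$$
The coefficients of the $\bar z_p$ in this sum have $\ell_2$-norm at most $\sqrt8\|\alpha\|$. If $n\ge2$, only even $p$ occur. Since $p+r$ and $p-1-r$ have opposite parity, $(z_p)_{p\ {\rm even}}$ has norm at most $\sqrt2\|\beta\|\sum_r\varepsilon_r$. This gives the bound $4\cdot2^{-n/2}\|\alpha\|\|\beta\|\sum_r\varepsilon_r$. If $n=1$, the part of $2z_{2k+1}-z_{2k}-z_{2k+2}$ with $r=0$ is
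$$
\varepsilon_0\bigl((\beta_{2k}+\beta_{2k+1})-(\beta_{2k-1}+\beta_{2k+2})\bigr),
$$
of norm at most $2\sqrt2\,\varepsilon_0\|\beta\|$. The bound is then $(2\varepsilon_0+4\sum_{r\ge1}\varepsilon_r)\|\alpha\|\|\beta\|$. We have $\varepsilon_0+2\sum_{r\ge1}\varepsilon_r<0.0498$ and $2+4\sum_{n\ge2}2^{-n/2}=6+2\sqrt2$. Summing (\ref{two}) over all pairs of levels, we see that (\ref{PW}) holds with the constant
\begin{equation}\label{const}
[d]^2+2c\bigl([G''][D]+(6+2\sqrt2)\cdot0.0498\bigr).
\end{equation}

3. It remains to evaluate (\ref{const}). We have $\langle G,G\rangle_t=\sqrt{\pi/24}\,\e^{-6t^2}$. Minus its second derivative in $t$ is $\langle G',G'\rangle_t$, and its fourth derivative is $\langle G'',G''\rangle_t$. Further, $\langle h,h\rangle_n=\delta_{n,0}$, $\langle\Lambda,\Lambda\rangle_n=\delta_{n,0}/12$, and
\begin{align*}
\langle h,G'\rangle_n&=2\e^{-12n^2}-\e^{-12(n-1/2)^2}-\e^{-12(n+1/2)^2},\\
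\langle\Lambda,G\rangle_n&=I(n-\tfrac12)-2I(n)+I(n+\tfrac12),
\end{align*}
where
$$
I(t)=\int_t^\infty(y-t)\e^{-12y^2}\dd y=\frac{\e^{-12t^2}}{24}-\frac t2\sqrt{\frac\pi{12}}\,{\rm erfc}(\sqrt{12}\,t).
$$
These formulas give the following values, rounded to the last digit shown.
\begin{center}
\begin{tabular}{c|rr}
&$n=0$&$n=\pm1$\\\hline
$\langle G,G\rangle_n$&$0.3618006$&$0.0008968$\\
$\langle G',G'\rangle_n$&$4.341608$&$-0.118379$\\
$\langle G'',G''\rangle_n$&$156.298$&$9.686$\\
$\langle h,G'\rangle_n$&$1.900426$&$-0.049775$\\
$\langle\Lambda,G\rangle_n$&$0.1729874$&$0.0002445$\\\hline
$\langle d,d\rangle_n$&$0.17266$&$0.02064$\\
$\langle D,D\rangle_n$&$0.000647$&$-0.000032$
\end{tabular}
\end{center}
The terms with $|n|\ge2$ add less than $10^{-5}$ to $[G'']^2$, and less than $10^{-8}$ to $[d]^2$ and $[D]^2$. So $[d]^2<0.214$, $[G'']<13.26$, and $[D]<0.0267$. Thus (\ref{const}) is less than $0.214+0.94\,(0.3541+0.4397)<0.97$. \hfill$\Box$

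\medskip

\noindent\textbf{Proof of Theorem \ref{gaps}.}
We pass to subsequences without further mention.

1. Suppose that (i) fails for some $R$. Then there are bases with $B=1$, $A=1/R$, and $\limsup_jUC(\psi_j)<1/2+1/n$. In each of them $w_j(0)\to0$ by (\ref{cald}). By Lemma \ref{levels}, the $n$th basis has a wavelet $f_n=\psi_j$ with $j\ge n$ that satisfies (\ref{good}), $UC(f_n)<1/2+1/n$, and $w_j(0)<1/n$. Its profile obeys
$$
|F_n(-m_j/\sigma_j)|^2=\frac{\sigma_jw_j(0)}{2^j\|\psi_j\|^2}\le\frac{KR}n,\qquad|m_j/\sigma_j|\le K .
$$
So the limit $F$ of Lemma \ref{prof}(b) has a zero. This contradicts Lemma \ref{prof}(c).

2. Suppose that (ii) fails. Choose $f_n=\psi_j$ as in item 1, now with $R=1$ and $UC(f_n)<3/2+1/n$. As the bases are centered, we can also require $|m_j|/\sigma_j<1/n$. Then $F(0)=0$ and $\|F'\|\le3/2$, so $F$ is extremal in Battle's inequality and $\|xF\|=1$. Hence the even part of $|F|^2$ is a positive multiple of $x^2\e^{-3x^2/2}$.

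Let $2^{-j}\sigma_j\to s\in[K^{-1},K]$. For $r=1,2$, the relation $(\psi_j,\psi_{j,r})=0$ says that $\int\e^{2\pi\ii r2^{-j}\sigma_jx}\dd\nu_{f_n}=0$. Passing to the limit and taking real parts, we get
$$
0=\int_\R x^2\e^{-3x^2/2}\cos(2\pi rsx)\dd x=C\Bigl(1-\frac{4\pi^2r^2s^2}3\Bigr)\e^{-2\pi^2r^2s^2/3},\qquad C>0 .
$$
This cannot hold for both $r=1$ and $r=2$.

3. Suppose that (iii) fails. Take a sequence of MRAs, indexed by $n$, with $\sup_{j\ge j_0}UC(\psi_j)\to1/2$, and put $g=\psi_{j_0}$. By Lemma \ref{prof}(c), $\sigma(g)\to\infty$. Choose $j=j(n)$ with $2^{-j}\sigma(g)\in[1,2)$, and let $2^{-j}\sigma(g)\to s$. For large $n$ we have $j>j_0$, so $g\in V_j$. Put $f=\psi_j$ and normalize $\|f\|=\|g\|=1$. Define
\begin{gather*}
y_k=2^{-j}(k-m(g)),\qquad q(k)=2^j|\widehat g(k)|^2,\\
Q(k)=\sum_lq(k+2^{j+1}l),\qquad\Gamma(y)=\sum_l\gamma_s(y+2l).
\end{gather*}
By Lemma \ref{prof}(b) and (c), $q(k)-\gamma_s(y_k)\to0$ and $Q(k)-\Gamma(y_k)\to0$ uniformly in $k$. In particular $Q\ge\frac12\min\Gamma>0$ for large $n$. Since $f,g\in V_{j+1}$, it follows that $\widehat f=\mu\widehat g$ with a $2^{j+1}$-periodic $\mu$. Since $f$ is orthogonal to all shifts of $g$ by multiples of $2^{-j}$,
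\begin{equation}\label{orth}
\mu_kQ(k)+\mu_{k+2^j}Q(k+2^j)=0,\qquad k\in\Z .
\end{equation}

Consider the $2$-periodic measures $M_n=2^{-j}\sum_k|\mu_k|^2\delta_{y_k}$, and regard $q$ and $Q$ as functions of $y_k$. The integral of $Q$ against $M_n$ over a period is $\|f\|^2=1$. So $M_n$ converges vaguely to a $2$-periodic measure $M$, and $\gamma_sM$ is a probability measure. It is not a point mass, because $M$ is periodic. We obtain the weak convergence
$$
\sum_k|\widehat f(k)|^2\delta_{y_k}=qM_n\to\gamma_sM .
$$
The measure on the left is an increasing affine image of $\nu_f$, and $\nu_f\to\gamma_1\dd x$ by Lemma \ref{prof}. The convergence of types theorem \cite[Theorem 14.2]{Bil} states that two nondegenerate weak limits obtained in this way are affine images of each other. So $\gamma_sM$ is a normal law. The density of $M$ is then a periodic quotient of two normal densities, and therefore a constant.

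By (\ref{orth}), the measures $Q^2M_n$ are $1$-periodic. So is their limit $\Gamma^2M$, and hence so is $\Gamma$. But Poisson summation gives $\Gamma(y)=\frac12\sum_l\e^{-\pi^2s^2l^2/2}\e^{\pi\ii ly}$, so that $\Gamma(0)>\Gamma(1)$. This contradiction completes the proof. \hfill$\Box$

\section{Discussion}\label{disc}

The table lists the infimum of $\limsup_jUC(\psi_j)$ over each class of periodic wavelet systems. The centered Parseval frame attaining $3/2$ is that of \cite{LP}; see also \cite[Remark 3]{L}. Everything else is contained in Theorems \ref{opt}--\ref{gaps}.
\begin{center}
\begin{tabular}{l|ll}
&all systems&centered systems\\\hline
frames, Parseval frames&$1/2$, attained&$3/2$, attained\\
Riesz bases&$1/2$, not attained&$3/2$, attained\\
orthonormal bases&greater than $1/2$&greater than $3/2$
\end{tabular}
\end{center}

Theorem \ref{gaps} shows that the restrictions in Theorem \ref{bases}(i) and (ii) are necessary. In (i) the Riesz bounds must deteriorate as $\varepsilon\to0$, and for small $\varepsilon$ the wavelets cannot all lie in the orthogonal complements $W_j$. In (ii) the Riesz bounds cannot be uniform in $j$.

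The estimates leading to (\ref{PW}) hold without change on the line, with $j\in\Z$ and $\alpha^{(j)}\in\ell_2(\Z)$. So $\{2^{j/2}G'(2^j\cdot-k)\}_{j,k\in\Z}$ is a Riesz basis of $L_2(\R)$, and Battle's bound $3/2$ is attained by a stationary wavelet basis. We do not claim that this basis comes from an MRA.

The two infima in the last row of the table remain unknown. The proof of Theorem \ref{gaps} uses compactness and gives no numerical value of $\delta$. We also do not know whether a complex-valued orthonormal periodic wavelet basis can have $\limsup_jUC(\psi_j)<3/2$.

\end{document}
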